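\documentclass{amsart}
\usepackage{amssymb,amsmath,amscd,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\zed}{\mathbb{Z}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\hmf}{\mathrm{hmf}}
\newcommand{\HMF}{\mathrm{HMF}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Invariance of the colored $\mathfrak{sl}(N)$ homology]{Exterior algebras and the invariance of the colored $\mathfrak{sl}(N)$ link homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Khovanov-Rozansky homology, matrix factorization, Rickard complex, exterior algebra}

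\begin{abstract}
Wu assigned a chain complex of graded matrix factorizations to every diagram of a colored tangle and showed that its homotopy type is a tangle invariant. We give a short proof of this theorem. The complex of a colored crossing comes from the exterior algebra of a single ring $E$, with differential $1\wedge-$. Such a complex is contractible as soon as some linear functional on $E$ sends $1$ to $1$, and we deduce fork sliding from this remark. Like Wu, we start from the uncolored theorem of Khovanov and Rozansky. Beyond that, the proof uses only standard algebra.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}
Murakami, Ohtsuki and Yamada \cite{MOY} expressed the $\mathfrak{sl}(N)$ polynomial of a link colored by exterior powers of the defining representation as a sum over plane graphs, now called MOY graphs. Khovanov and Rozansky \cite{KR} categorified this formula for the first exterior power by attaching a matrix factorization to each graph. Yonezawa \cite{Yon} treated crossings in which one strand has color $1$, and Wu \cite{Wu} treated all colors.

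Wu's complex is quick to describe, but his proof of its invariance is long. It rests on a series of direct sum decompositions, a calculus of morphisms induced by local changes of graphs, and a Gaussian elimination in which these morphisms must be tracked. The purpose of this paper is to replace that machinery by a few remarks on polynomials in one variable.

\subsection{Conventions}
We fix $N\geq2$ and work over $\C$. Tangles are oriented, and each component carries a color in $\{0,1,\dots,N\}$. ``Uncolored" means that all colors are $1$.

Rings and modules have a quantum grading. The shift $\{q^j\}$ raises it by $j$, and $\{f(q)\}$, for $f\in\zed_{\geq0}[q,q^{-1}]$, is the corresponding direct sum of shifts. We write $\langle j\rangle$ and $\|j\|$ for raising the $\zed_2$-grading and the homological grading by $j$. As usual, $[m]=(q^m-q^{-m})/(q-q^{-1})$ and $[m]!=[1]\cdots[m]$.

\subsection{The invariance theorem}
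We prove the following statement.

\begin{theorem}[{\cite[Theorem 1.1]{Wu}}]\label{main}
For a diagram $D$ of a colored tangle, Wu's complex $C(D)$, recalled in Definition \ref{def-complex}, has the following properties.
\begin{enumerate}[(i)]
\item It is well defined up to isomorphism as a bounded chain complex over the homotopy category $\hmf$ of graded matrix factorizations.
\item It carries a $\zed_2$-grading, a quantum grading and a homological grading.
\item A Reidemeister move changes it by a homotopy equivalence that preserves all three gradings.
\item For uncolored $D$, it is isomorphic to the complex of Khovanov and Rozansky.
\end{enumerate}
\end{theorem}

It follows that the homology $H(D)$ is a tangle invariant. Here one sets the boundary variables to $0$, takes the homology of each matrix factorization, and then takes the homology of the resulting complex. The decategorification of $H$ is a separate theorem in \cite{Wu}. We recover it at the end of the paper.

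\begin{corollary}[{\cite[Theorem 1.3]{Wu}}]\label{euler}
The homology of a colored link is concentrated in the $\zed_2$-degree given by the sum of the colors of its components. Its graded Euler characteristic is the Reshetikhin-Turaev $\mathfrak{sl}(N)$ polynomial, normalized as in \cite{Wu}.
\end{corollary}

\subsection{Other approaches to the invariance}
The complex of a colored crossing is an instance of the Rickard complex of Chuang and Rouquier \cite{CR}. Its version for singular Soergel bimodules was proposed by Mackaay, Sto\v{s}i\'c and Vaz \cite{MSV} and treated geometrically by Webster and Williamson \cite{WW}.

The usual route to invariance today is categorical skew Howe duality, as in the work of Queffelec and Rose \cite{QR}. See \cite[Proposition 2.27]{HRW} for fork sliding in that setting. This route draws on categorified quantum groups, their thick calculus \cite{KLMS} and the braid relations for Rickard complexes \cite{CK}. To reach Wu's complex, it also needs an action of the categorified quantum group on matrix factorizations \cite{MY}. Dyckerhoff and Wedrich \cite{DW} describe Rickard complexes in another way, through Beck-Chevalley cubes. None of these results is used below.

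We do borrow several ideas. The reduction of Reidemeister moves to the uncolored case by sliding bigons is Wu's, following \cite{MOY,MSV}, and the cancellation lemma that completes it is due to Yonezawa. The passage from bimodules to matrix factorizations is that of Webster \cite{Web} and Becker \cite{Bec}; see also \cite{Ras}. The relation between exterior powers and symmetric polynomials is classical, and was developed for quotients of polynomial rings by Laksov and Thorup \cite{LT}. Rouquier complexes were studied through the vanishing of their lower parts by Libedinsky and Williamson \cite{LW} and Patimo \cite{Pat}. Comparing two complexes through their tensor product is the standard uniqueness argument for categorical idempotents \cite{Hog}. To our knowledge, formula \eqref{eq-intro} and the proof of fork sliding based on it are new.

\subsection{Outline of the proof}
View the alphabets at a crossing as monic polynomials in $t$. Let $A,B$ be the incoming ones and $X,Y$ the outgoing ones, listed from left to right. Let $\cO$ be the ring generated by their coefficients subject to $AB=XY$. We show that, up to a shift, the complex of a positive crossing is obtained by an additive functor from
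\begin{equation}\label{eq-intro}
T=\Big(\cO\xrightarrow{1\wedge}E\xrightarrow{1\wedge}\Lambda^2_\cO E\xrightarrow{1\wedge}\cdots\Big),\qquad E=\cO[t]/(A,X).
\end{equation}
Let $F$ be the complex obtained by sliding a fork through the crossing. Two explicit functionals on $E$ show that $T\otimes_\cO F\simeq T$. An induction on the colors shows that $E\otimes_\cO F$ is contractible, whence $T\otimes_\cO F\simeq F$. So $F\simeq T$, and no differential has to be computed.

Sections \ref{sec-mf} and \ref{sec-sym} contain the algebraic preliminaries. Sections \ref{sec-moy} and \ref{sec-complex} recall Wu's construction, show that it is well defined and establish \eqref{eq-intro}. Fork sliding is proved in Section \ref{sec-fork}, and Reidemeister invariance in Section \ref{sec-reid}. No result of \cite{Wu} is assumed.

\section{Graded Matrix Factorizations}\label{sec-mf}

In this section, $R$ is a polynomial ring in finitely many variables of positive degree, $\mathfrak I$ is its maximal homogeneous ideal, and $w\in R$ has degree $2N+2$.

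\subsection{Koszul matrix factorizations}
A matrix factorization of $w$ is a $\zed_2\oplus\zed$-graded free $R$-module, with quantum grading bounded below, together with an odd endomorphism $d$ of degree $N+1$ such that $d^2=w$. Differentiating this equation in a basis shows that the partial derivatives of $w$ act null-homotopically. For two factorizations $K,L$ of $w$, the homogeneous maps span a complex $\Hom_R(K,L)$ whose differential $\delta$ is the supercommutator with $d$. Its homology is $\Hom_\HMF(K,L)$. The objects of $\hmf=\hmf_{R,w}$ are the factorizations that are homotopy equivalent to finitely generated ones. Its morphisms are the homotopy classes preserving both gradings.

Let $a_j,b_j$ ($1\leq j\leq p$) be homogeneous elements of a ring $Q$ with $\deg a_j+\deg b_j=2N+2$. The Koszul factorization with rows $(a_j,b_j)$ is the exterior algebra over $Q$ on odd generators $\theta_j$ of quantum degree $\deg b_j-N-1$, with
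\[
d=d_++d_-,\qquad d_+=\sum a_j\theta_j,\qquad d_-=\sum b_j\,\partial/\partial\theta_j .
\]
It factorizes $\sum a_jb_j$. We call the degree in the $\theta_j$ the Koszul degree. Any homogeneous row operation on the right column $(b_j)$ is realized by a change of the generators $\theta_j$, which also modifies the left column.

\begin{definition}
Let $Q$ be an $R$-algebra that is free over $R$, and $K$ a Koszul factorization of $w$ over $Q$ whose right column is a regular sequence. We call $K\{q^e\}$ a \emph{model} of the $R$-module $Q/(b_1,\dots,b_p)\{q^e\}$. Given models $K,L$ of $\cB,\cB'$, a \emph{lift} of a homogeneous $R$-linear map $f:\cB\to\cB'$ is a $\delta$-cycle $f_0+f_2+f_4+\cdots\in\Hom_R(K,L)$ of the same quantum degree, where $f_i$ raises the Koszul degree by $i$ and $f_0$ induces $f$.
\end{definition}

\begin{lemma}\label{lift}
Every $f$ has a lift $\Phi(f)$, unique up to homotopy.
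\end{lemma}

\begin{proof}
Write $\delta=\delta_++\delta_-$ according to the Koszul degree. These are anticommuting differentials. Since $(K,d_-)$ and $(L,d_-)$ are free resolutions over $R$, the homology of $\delta_-$ is $\Hom_R(\cB,\cB')$ in Koszul degree $0$ and vanishes in positive Koszul degrees. Choose a $\delta_-$-cycle $f_0$ representing $f$. Inductively, $\delta_+f_i$ is a $\delta_-$-cycle of positive degree, so we can solve $\delta_-f_{i+2}=-\delta_+f_i$.

The lowest component of a lift of $0$ has the form $\delta_-h$. Subtracting $\delta h$ gives a lift of $0$ that starts in a higher degree. Both processes stop because the Koszul degree is bounded.
\end{proof}

Sums and composites of lifts are lifts. So any two models of a module are homotopy equivalent, and $\Phi$ is an additive functor from direct sums of modules with models to matrix factorizations up to homotopy. In particular, it preserves homotopy equivalences of chain complexes.

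\subsection{Finiteness and cancellation}
The next two lemmas are due to Khovanov and Rozansky \cite{KR} and to Yonezawa (see \cite[Section 4]{Wu}), respectively. We include their proofs.

\begin{lemma}\label{finite}
If $K/\mathfrak IK$ has finite dimensional homology, then $K$ is an object of $\hmf$.
\end{lemma}

\begin{proof}
Choose homogeneous $u_i,h_j\in K$ such that the $u_i,du_i,h_j$ give a basis of $K/\mathfrak IK$ and the $h_j$ give a basis of its homology. By the graded Nakayama lemma, the $u_i,du_i,h_j$ form a basis of $K$. The $u_i$ and $du_i$ span a contractible subfactorization that is a direct summand of the underlying module. So $K$ is homotopy equivalent to the quotient, which is free on the $h_j$.
\end{proof}

\begin{lemma}\label{cancel}
Let $C,C'$ be bounded complexes over $\hmf$, and $0\neq f\in\zed_{\geq0}[q,q^{-1}]$. If $C\{f\}\simeq C'\{f\}$, then $C\simeq C'$.
\end{lemma}

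\begin{proof}
In the homotopy category of bounded complexes over $\hmf$, the space $\Hom(G,G'\{q^k\})$ is finite dimensional and vanishes for $k\gg0$. So the idempotent completion is Krull-Schmidt, and the shifts $\{q^k\}$ act freely on its isomorphism classes of indecomposables. The multiplicities of one orbit in $C$ and $C'$ are recorded by Laurent polynomials $\mu$ and $\mu'$, and $f\mu=f\mu'$ implies $\mu=\mu'$.
\end{proof}

\section{Symmetric Polynomials and Exterior Powers}\label{sec-sym}

\subsection{Notations}
An alphabet $X$ is a finite set of variables of degree $2$. We identify it with the monic polynomial $X(t)=\prod_{x\in X}(t-x)$, where $\deg t=2$, so that unions become products. The ring $\Sym(X_1|\cdots|X_k)$ of polynomials symmetric in each $X_i$ is the polynomial ring on the non-leading coefficients of the $X_i$. Equations between polynomials in $t$ are read coefficientwise, and a difference of two monic polynomials of degree $m$ in $t$ is regarded as having $m$ coefficients. We use two classical facts; see \cite{Dem} and \cite{Mac}.
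\begin{enumerate}
\item[(S1)] Let $e=\sum_{i<j}|X_i||X_j|$. Then $\Sym(X_1|\cdots|X_k)\{q^{-e}\}$ is free of finite rank over $\Sym(X_1\cdots X_k)$, and it is isomorphic to its dual as a module over $\Sym(X_1|\cdots|X_k)$. If all $|X_i|=1$, its graded rank is $[k]!$.
\item[(S2)] Let $|X|=m$. The derivatives of the power sum $p_{N+1}(X)$ with respect to the coefficients of $X$ are non-zero multiples of the complete symmetric polynomials $h_N(X),\dots,h_{N+1-m}(X)$. They generate an ideal of finite codimension in $\Sym(X)$, which is the unit ideal if $m>N$.
\end{enumerate}

\subsection{Three lemmas on polynomials in one variable}
Let $Q$ be a graded commutative $\C$-algebra.

\begin{lemma}\label{exterior}
Let $A,X\in Q[t]$ be homogeneous and let $Z$ be an alphabet of size $r$. Then
\[
\Lambda^r_Q\big(Q[t]/(A,X)\big)\cong\big(Q\otimes\Sym(Z)\big)/(Z\mid A,\ Z\mid X)\,\{q^{r(r-1)}\},
\]
where the ideal $J=(Z\mid A,\ Z\mid X)$ is generated by the coefficients of the remainders of $A$ and $X$ modulo $Z$.
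\end{lemma}

\begin{proof}
The map $f_1\wedge\cdots\wedge f_r\mapsto\det(f_i(z_j))/\det(z_j^{i-1})$ sends wedges of monomials to Schur polynomials. So it is an isomorphism $\Lambda^r_QQ[t]\to Q\otimes\Sym(Z)\{q^{r(r-1)}\}$. Its value is also the determinant of the coefficients of the remainders of the $f_i$ modulo $Z$.

Let $J'$ be the span of the values with $f_1\in(A,X)$. This is an ideal, because multiplication by $p_k(Z)$ corresponds to the derivation extending $f\mapsto t^kf$. The determinant formula gives $J'\subset J$. Choosing $f_2,\dots,f_r$ among $1,t,\dots,t^{r-1}$ gives $J\subset J'$.
\end{proof}

\begin{lemma}\label{symmetry}
Let $A,B,X,Y\in Q[t]$ be homogeneous and monic, with $AB=XY$ and $\deg B=\deg X$. There is an isomorphism of graded $Q$-modules $Q[t]/(A,X)\cong Q[t]/(B,Y)$ sending $1$ to $1$.
\end{lemma}

\begin{proof}
Put $u=B/X=Y/A\in1+t^{-1}Q[[t^{-1}]]$. Sending $f$ to the polynomial part of $uf$ is a unitriangular automorphism of the $Q$-module $Q[t]$. It sends $1$ to $1$ and $gA+hX$ to $gY+hB$.
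\end{proof}

\begin{lemma}\label{split}
Let $c,z\in Q$, and let $f\in Q[v]$ be monic of degree $k\geq1$ in $v$. Then
\[
Q[v]/(f,\ c(v-z))=Q/(cf(z))\cdot1\ \oplus\ \bigoplus_{i=0}^{k-2}Q/(c)\cdot(v-z)v^i .
\]
\end{lemma}

\begin{proof}
The elements $v^i$ ($0\leq i\leq k-2$) and $(f(v)-f(z))/(v-z)$ form a basis of $Q[v]/(f)$. Multiplication by $c(v-z)$ sends them to $c(v-z)v^i$ and $-cf(z)$. The elements $(v-z)v^i$ and $1$ also form a basis.
\end{proof}

\section{Matrix Factorizations and Bimodules of MOY Graphs}\label{sec-moy}

\subsection{The matrix factorization of a MOY graph}
A MOY graph is an oriented plane graph with edges colored by non-negative integers. At each internal vertex, the incoming edges are consecutive and have the same total color as the outgoing ones. Mark all end points and at least one point on each edge, and give each mark its own alphabet, of size equal to the color. Cutting at the marks leaves neighborhoods of vertices, where an arc counts as a vertex of valence $2$.

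Let $v$ be such a piece, with incoming alphabets $A_1,\dots,A_l$ and outgoing alphabets $X_1,\dots,X_k$. Then $C(v)$ is a Koszul factorization of $\sum p_{N+1}(X_i)-\sum p_{N+1}(A_j)$ over $\Sym(A_1|\cdots|A_l|X_1|\cdots|X_k)$ whose right column consists of the coefficients of
\begin{equation}\label{eq-vertex}
X_1\cdots X_k-A_1\cdots A_l,
\end{equation}
shifted by $q^{-\sum_{i<j}|X_i||X_j|}$. By Lemmas \ref{lift} and \ref{upward}, the choice of the left column is immaterial. For a MOY graph $\Gamma$, let $C(\Gamma)$ be the tensor product of the $C(v)$ over their common alphabets. It is regarded as a factorization over the \emph{boundary ring} $R$, the ring of polynomials symmetric in each alphabet at an end point.

\begin{lemma}\label{graph-finite}
$C(\Gamma)$ is an object of $\hmf$. It is contractible if some color exceeds $N$.
\end{lemma}

\begin{proof}
For every alphabet, the ideal in (S2) acts null-homotopically on an adjacent piece, and hence on $C(\Gamma)$. This proves the second claim. It also shows that the homology of $C(\Gamma)/\mathfrak IC(\Gamma)$, which is finitely generated over the ring of all the alphabets, is finite dimensional. Now apply Lemma \ref{finite}.
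\end{proof}

\subsection{Upward graphs}
Call a graph \emph{upward} if it lies in a horizontal strip, with its end points on the boundary and all edges pointing up. We write $\Gamma'\circ\Gamma$ for $\Gamma'$ stacked on top of $\Gamma$, $\boxtimes$ for juxtaposition, and $1$ for a vertical arc of any color.

For upward $\Gamma$, let $\cB(\Gamma)$ be the ring generated by the coefficients of all its alphabets, modulo all the polynomials \eqref{eq-vertex}, with the same shift as $C(\Gamma)$. It is a module over $R=R_{\rm in}\otimes R_{\rm out}$, where the factors belong to the bottom and top end points. The operations $\circ$ and $\boxtimes$ correspond to tensor products. The module $\cB(\Gamma)$ does not change when a mark is added, or when two successive splits, or two successive merges, are combined into one vertex. Put $\cB^*=\Hom_{R_{\rm in}}(\cB,R_{\rm in})$.

\begin{lemma}\label{upward}
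Let $\Gamma$ be upward. Then $C(\Gamma)$ is a model of $\cB(\Gamma)$, and $\cB(\Gamma)$ is free of finite rank over $R_{\rm in}$. The duality $*$ commutes with $\circ$ and $\boxtimes$, and $\cB(\Gamma)^*\cong\cB(\Gamma)$ as $R$-modules.
\end{lemma}

\begin{proof}
Add the pieces from bottom to top, and let $Q$ be the quotient ring built so far. For the next piece, the coefficients of \eqref{eq-vertex} are free polynomial generators of $Q\otimes\Sym(X_1\cdots X_k)$ over $Q$. By (S1), they form a regular sequence in $Q\otimes\Sym(X_1|\cdots|X_k)$, and the quotient is free of finite rank over $Q$. This proves the first sentence. Because of this freeness, the tensor-hom adjunction identifies the dual of a tensor product naturally with the tensor product of the duals. A single vertex is self-dual by (S1).
\end{proof}

Let $S_m$ be the vertex that splits an edge of color $m$ into $m$ edges of color $1$, and $M_m$ the vertex that merges them. By (S1),
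\begin{equation}\label{eq-bigon}
\cB(M_m\circ S_m)\cong\cB(1)\{[m]!\}.
\end{equation}

\section{Chain Complexes of Knotted MOY Graphs}\label{sec-complex}

A knotted MOY graph is a MOY graph whose edges may cross over and under each other. In this section, we recall Wu's complex of such a graph and identify the complex of a crossing with \eqref{eq-intro}.

\subsection{The resolutions of a crossing}
Let $c^\pm_{n,m}$ be the upward crossing of sign $\pm$ with incoming alphabets $A,B$ and outgoing alphabets $X,Y$, listed from left to right, where $|A|=|Y|=n$ and $|B|=|X|=m$. Put
\[
R=\Sym(A|B|X|Y),\qquad\cO=R/(AB-XY),\qquad E=\cO[t]/(A,X).
\]
For $0\leq r\leq\min\{m,n\}$, let $\Gamma_r$ be the following upward graph, denoted by $\Gamma^L_{m-r}$ in \cite{Wu}. The edge $B$ splits into $B_1$ and $U$, with $|U|=r$. The edges $A$ and $B_1$ merge into an edge of color $m+n-r$, which splits into $X$ and $Y_1$. Finally, $Y_1$ and $U$ merge into $Y$.

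The relations in $\cB(\Gamma_r)$ are $B=B_1U$, $Y=Y_1U$ and $AB_1=XY_1$. Since $U$ is monic, they amount to $U\mid B$, $U\mid Y$ and $AB=XY$. The shift is $q^{-r(m-r)-m(n-r)}=q^{r^2-mn}$. So Lemmas \ref{exterior} and \ref{symmetry} give, for $|Z|=r$,
\begin{equation}\label{eq-ladder}
\cB(\Gamma_r)\cong\Lambda^r_\cO E\,\{q^{r-mn}\}\cong\big(\cO\otimes\Sym(Z)\big)/(Z\mid A,\ Z\mid X)\,\{q^{r^2-mn}\}.
\end{equation}

Wu specifies his differentials by a uniqueness property. The next proposition proves this property and lets us recognize the differentials. As in \cite{Wu}, the computation pairs a resolution with a reflected one.

\begin{proposition}\label{hom}
Let $f:\cB(\Gamma_r)\to\cB(\Gamma_s)$ be a non-zero $R$-linear map of degree $(r-s)^2$. Then $\Phi(f)$ spans the part of $\Hom_\HMF(C(\Gamma_r),C(\Gamma_s))$ of quantum degree $(r-s)^2$. If all colors of $\Gamma_r$ and $\Gamma_s$ are at most $N$, then $\Phi(f)$ is not null-homotopic.
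\end{proposition}

\begin{proof}
Put $p=m+n$ and $g=p-r-s$. By Lemma \ref{lift}, we may use any models. Let $R'$ be obtained from $R$ by splitting the alphabets as $A=ZA_1$ and $X=Z'X_1$, with $|Z|=|Z'|=r$. Let $R''$ be obtained by splitting $B=UB_1$ and $Y=U'Y_1$, with $|U|=|U'|=s$. Take Koszul factorizations $K$ over $R'$ and $L$ over $R''$, shifted by $q^{r^2-mn}$ and $q^{s^2-mn}$, whose right columns are the coefficients of
\[
K:\ \ Z-Z',\ \ A_1B-X_1Y;\qquad\qquad L:\ \ U-U',\ \ AB_1-XY_1 .
\]
Each column has $p$ entries in a polynomial ring of dimension $2p$. By \eqref{eq-ladder}, the quotients are $\cB(\Gamma_r)$ and $\cB(\Gamma_s)$, which have dimension $p$. So the columns are regular, and $K,L$ are models.

By (S1),
\[
H:=\Hom_R(K,L)\cong\Hom_{R'}(K,R')\otimes_RL\,\{q^{-2r(p-2r)}\}.
\]
Up to a regrading, the dual of $K$ is a Koszul factorization with the same right column. Its top exterior element is the functional dual to $1$. So $H$ is a regraded Koszul factorization of $0$ over the polynomial ring $Q=R'\otimes_RR''$, with the $2p$ right entries above, in Koszul degrees $-p,\dots,p$.

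Put $G=A_1B_1-X_1Y_1$, which has $g$ coefficients. Modulo $Z-Z'$ and $U-U'$, we have $A_1B-X_1Y=UG$ and $AB_1-XY_1=ZG$. As $U$ is monic, row operations turn the right column of $H$ into the $p$ coefficients of $Z-Z'$, $U-U'$ and $G$, followed by $p$ zeros. Each zero replaces an entry of degree at most $2\max\{p-r,p-s\}$.

The ring $P=Q/(Z-Z',U-U',G)$ is finite and free over $\Sym(Z|U|A_1|B_1)$. So it is Cohen-Macaulay of dimension $p$, and, since $\dim Q=2p$, the first $p$ entries form a regular sequence. Killing these entries and their generators $\theta_j$ gives a surjective chain map $\rho:H\to\overline H$. Here $\overline H$ is a Koszul factorization over $P$ with $p$ rows $(c_j,0)$, in Koszul degrees $-p,\dots,0$. The kernel of $\rho$ is acyclic for $\delta_-$. Removing lowest components, as in Lemma \ref{lift}, shows that it is acyclic for $\delta$ as well. The top exterior element $\omega$ of $\overline H$ has quantum degree
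\[
s^2-r^2-2r(p-2r)+2gr=(r-s)^2,
\]
where $2gr$ is the total degree of the right column of $L$ minus that of the $p$ killed entries.

The homology of $\overline H$ is finitely generated over $R$ and is annihilated by the derivatives of the potential. So its top part $P/(c_1,\dots,c_p)\cdot\omega$ is finite dimensional by (S2). Hence either some $c_j$ is a unit, or the $c_j$ are a homogeneous system of parameters of $P$ and thus a regular sequence. In both cases,
\[
\Hom_\HMF(K,L)\cong P/(c_1,\dots,c_p)\cdot\omega .
\]
Taking the homology of $\delta_-$ instead, we see that $\rho$ identifies $\Hom_R(\cB(\Gamma_r),\cB(\Gamma_s))$ with $P\omega$. Since $\rho$ kills positive Koszul degrees, $\rho(\Phi(f))=\rho(f_0)$ is a non-zero scalar multiple of $\omega$. This proves the first claim. If $p-r,p-s\leq N$, then every $c_j$ has positive degree, so $\omega$ is non-zero in homology.
\end{proof}

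\subsection{The complex of a crossing}
Define complexes of $R$-modules
\[
T_{n,m}=T^+_{n,m}=(\Lambda^\bullet_\cO E,\ 1\wedge-)\{q^{-mn}\},\qquad T^-_{n,m}=(T^+_{n,m})^* .
\]
By \eqref{eq-ladder} and Lemma \ref{upward}, the term of $T^\pm_{n,m}$ in homological degree $\pm r$ is $\cB(\Gamma_r)\{q^{\mp r}\}$, and there are no other terms. The differentials between these terms are non-zero, because $1\wedge(t\wedge\cdots\wedge t^r)$ corresponds to $1$ under Lemma \ref{exterior}.

So Proposition \ref{hom} applies to these differentials. Up to homotopy and scaling, there is exactly one homotopically non-trivial morphism $C(\Gamma_r)\to C(\Gamma_{r\pm1})$ of quantum degree $1$, unless a color exceeds $N$. In that case, one of the two factorizations is contractible, and we use the zero morphism.

\begin{definition}[{\cite[Section 12]{Wu}}]\label{def-complex}
The complex $\hat C(c^\pm_{n,m})$ has the term $C(\Gamma_r)\{q^{\mp r}\}$ in homological degree $\pm r$, with the above morphisms as differentials. Put
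\[
C(c^\pm_{m,m})=\hat C(c^\pm_{m,m})\langle m\rangle\|\mp m\|\{q^{\pm m(N+1-m)}\},
\]
and $C(c^\pm_{n,m})=\hat C(c^\pm_{n,m})$ for $m\neq n$. Mark a knotted MOY graph $D$ so that the marks cut it into vertices, arcs and crossings. Then $\hat C(D)$ and $C(D)$ are the tensor products of the corresponding complexes of the pieces, where a vertex or arc $v$ contributes $C(v)$ in homological degree $0$.
\end{definition}

Rescaling the differentials does not change the isomorphism type of $\hat C(c^\pm_{n,m})$. Therefore $\hat C(c^\pm_{n,m})\cong\Phi(T^\pm_{n,m})$, which shows in particular that it is a chain complex.

For an upward knotted MOY graph $D$, let $\cB(D)$ be the tensor product of the $T^\pm_{n,m}$ and $\cB(v)$ over its pieces. A tensor product of lifts is a lift, so
\begin{equation}\label{eq-transfer}
\hat C(D)\cong\Phi(\cB(D)).
\end{equation}
Thus a homotopy equivalence $\cB(D)\simeq\cB(D')$ over the boundary ring gives $\hat C(D)\simeq\hat C(D')$. Tensoring with the remaining pieces, we may apply this inside any larger diagram, upward or not.

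\begin{proof}[Proof of Theorem \ref{main}, parts (i), (ii) and (iv)]
Adding a mark composes a piece with an arc, which does not change its complex, by \eqref{eq-transfer}. Parts (i) and (ii) now follow from Definition \ref{def-complex} and Lemma \ref{graph-finite}.

Let $m=n=1$, with variables $a,b,x,y$. The factorizations that \cite{KR} assigns to a wide edge and to a pair of arcs are models of $\cB(\Gamma_0)$ and $\cB(\Gamma_1)$. The differentials in \cite{KR} are maps $\chi_0,\chi_1$ of degree $1$ whose composite on the pair of arcs is multiplication by $x-b$. A null-homotopic endomorphism of that factorization has entries in an ideal generated by $x-a$, $y-b$ and two elements of degree $2N\geq4$. This ideal does not contain $x-b$. So $\chi_0$ and $\chi_1$ are not null-homotopic, and they are the differentials of Definition \ref{def-complex}.\footnote{We read \cite{KR} with the conventions of \cite{Wu}: scalars are extended to $\C$, the crossing whose complex starts with the wide edge is called positive, and each crossing carries the parity shift $\langle1\rangle$.}
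\end{proof}

\section{Invariance under Fork Sliding}\label{sec-fork}

This section is devoted to the following theorem.

\begin{theorem}\label{fork}
Suppose that a strand of color $m$ leaves a crossing and runs into a vertex $S_m$. Sliding this vertex backward through the crossing, which replaces the crossing by $m$ crossings, preserves the homotopy type of $\hat C$.
\end{theorem}

By \eqref{eq-transfer}, we may work with modules, and we write $\Gamma$ for $\cB(\Gamma)$. It is enough to split off one strand at a time. Let $S$ be the vertex that splits color $m$ into $1$ on the left and $m-1$ on the right.

\begin{proposition}\label{fork-special}
For $n,m\geq1$, there is a homotopy equivalence over the boundary ring
\[
(S\boxtimes1)\circ T_{n,m}\ \simeq\ (1\boxtimes T_{n,m-1})\circ(T_{n,1}\boxtimes1)\circ(1\boxtimes S).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{fork}, assuming Proposition \ref{fork-special}]
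After a planar isotopy, the crossing and the vertex form an upward diagram. Since $S_m=(1\boxtimes S_{m-1})\circ S$, iterating the proposition treats a vertex at the top left end of a positive crossing. By Lemma \ref{symmetry}, reflection in a vertical line takes $T_{n,m}$ to $T_{m,n}$. This treats the top right end. Applying the duality of Lemma \ref{upward} treats negative crossings.
\end{proof}

\subsection{Notations used in the proof}
Proposition \ref{fork-special} is trivial for $m=1$, so let $m\geq2$. Both sides carry the overall shift $q^{-mn-m+1}$, and we omit overall shifts for the rest of this section. Call the left side $T$ and the right side $F$.

The incoming alphabets are $A,B$ and the outgoing ones are $\{x\},X_1,Y$. Put $X=(t-x)X_1$. From now on, we use the rings
\[
\cO=\Sym(A|B|\{x\}|X_1|Y)/(AB-XY),\qquad E=\cO[t]/(A,X).
\]
Exterior powers commute with base change, so $T=\Lambda^\bullet_\cO E$.

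The diagram of $F$ has inner alphabets $\{b\}$ and $B_1$ above the split, and $V$ between the two crossings. Adjoining them to $\cO$ with the relations
\begin{equation}\label{eq-inner}
B=(t-b)B_1,\qquad(t-b)A=(t-x)V,\qquad VB_1=X_1Y
\end{equation}
gives a ring $\tO$. These relations imply $AB=XY$, and so
\[
F=\Lambda^\bullet_{\tO}E_1\otimes_{\tO}\Lambda^\bullet_{\tO}E_2,\qquad E_1=\tO/(A(x)),\qquad E_2=\tO[z]/(V(z),X_1(z)).
\]

We use two elementary facts. First, in a termwise split short exact sequence of complexes, a contractible subcomplex or quotient can be discarded without changing the homotopy type. Second, in characteristic $0$ an exterior power is a direct summand of a tensor power.

\subsection{Comparing $T$ and $F$ with their tensor product}

\begin{lemma}\label{compare1}
$T\otimes_\cO F\simeq T$.
\end{lemma}

\begin{proof}
Let $Q$ be an $\cO$-algebra with a $Q$-linear map $\lambda:Q[t]/(A,X)\to Q$ of degree $0$ such that $\lambda(1)=1$. The interior product with $\lambda$ is a $Q$-linear contraction of $T\otimes_\cO Q$. So $T\otimes_\cO W\simeq0$ for every $Q$-module $W$. There are two such algebras at hand.
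\begin{enumerate}[(a)]
\item For $Q=\cO/(A(x))$, take $\lambda(f)=f(x)$.
\item For $Q=E_2$, the polynomial $h=(t-x)(t-z)$ divides both $X=(t-x)X_1$ and $(t-b)A=(t-x)V$. Take $\lambda(f)$ to be the coefficient of $t$ in the remainder of $(t-b)f$ modulo $h$.
\end{enumerate}
If $i+j>0$, then $\Lambda^iE_1\otimes_{\tO}\Lambda^jE_2$ is a direct summand of a module over one of these algebras. So $T\otimes_\cO F^k\simeq0$ for $k>0$, and $T\otimes_\cO F\simeq T\otimes_\cO\tO$.

Over $\cO$, the last relation in \eqref{eq-inner} follows from the first two. Eliminating $B_1$ and $V$ gives $\tO=\cO[b]/(B(b),\ A(x)(b-x))$. Since $A(x)B(x)=X(x)Y(x)=0$, Lemma \ref{split} shows that $\tO$ is the direct sum of $\cO$ and a module over $\cO/(A(x))$. By (a), $T\otimes_\cO\tO\simeq T$.
\end{proof}

\begin{lemma}\label{compare2}
If $E\otimes_\cO F$ is contractible over $\cO$, then $F\simeq T$.
\end{lemma}

\begin{proof}
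For $k>0$, the complex $T^k\otimes_\cO F$ is a direct summand of $E^{\otimes k}\otimes_\cO F\simeq0$. So $T\otimes_\cO F\simeq T^0\otimes_\cO F=F$. Now apply Lemma \ref{compare1}.
\end{proof}

\subsection{Proof of Proposition \ref{fork-special}}
We induct on $m+n$.

\emph{Case 1: $n=1$.} Write $A=t-a$, $V=t-v$ and $Y=t-y$. Put $Q=\C[a,x,y]\otimes\Sym(X_1)$ and
\[
c=a-x,\qquad f_1=(v-y)X_1(v),\qquad f_2=X_1(v),\qquad G_i=Q[v]/(f_i,\ c(v-a)).
\]
Eliminating $b$, $B_1$ and $B$ from \eqref{eq-inner} gives $\tO=G_1$, $E_1=G_1/(c)$ and $E_2=G_2$. So $F$ is the total complex of the left square of quotient maps below.
\[
\begin{CD}
G_1 @>>> G_1/(c)\\
@VVV @VVV\\
G_2 @>>> G_2/(c)
\end{CD}
\hspace{2cm}
\begin{CD}
Q/(cf_1(a)) @>>> Q/(c)\\
@VVV @|\\
Q/(cf_2(a)) @>>> Q/(c)
\end{CD}
\]
By Lemma \ref{split}, the images of $Q$ form the right square, which is termwise a direct summand of the left one. In the quotient, both horizontal maps are isomorphisms. We discard this quotient, and then the right column of the right square. What remains is $Q/((a-y)X(a))\to Q/(X(a))$. This is $\cO\to E$, that is, $T$.

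\emph{Case 2: $n\geq2$.} Let $M$ be the vertex that merges $\{z\}$ on the left and an alphabet of size $n-1$ on the right into $A$. Its ring is $\Sym(A)[z]/(A(z))$. So
\begin{equation}\label{eq-root}
E\otimes_\cO F=\big(F\circ(M\boxtimes1)\big)\big/(X(z)).
\end{equation}

The definition of $T_{n,m}$ is symmetric under exchanging $(A,B)$ with $(X,Y)$. Turned upside down, Proposition \ref{fork-special} for $T_{k,n}$ therefore reads
\[
T_{n,k}\circ(M\boxtimes1)\ \simeq\ (1\boxtimes M)\circ(T_{1,k}\boxtimes1)\circ(1\boxtimes T_{n-1,k}).
\]
By induction, this holds for $k=1$ and $k=m-1$, and the proposition itself holds for $T_{n-1,m}$ and $T_{1,m}$. So we can slide $M$ to the top of the diagram, and then slide $S$ to the top. Omitting vertical arcs, we get
\begin{align*}
F\circ M&\simeq M\circ T_{1,m-1}\circ T_{n-1,m-1}\circ T_{1,1}\circ T_{n-1,1}\circ S\\
&\cong M\circ T_{1,m-1}\circ T_{1,1}\circ T_{n-1,m-1}\circ T_{n-1,1}\circ S\\
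&\simeq M\circ S\circ T_{1,m}\circ T_{n-1,m}.
\end{align*}
The middle step exchanges two crossings on disjoint pairs of strands.

These equivalences are linear over the boundary ring, which contains $X(z)$, so they survive reduction modulo $X(z)$. In the last line, the left ends of $T_{1,m}$ are marked by $\{z\}$ and $X$. This factor is thus the two-term complex given by the quotient map of a ring modulo $X(z)$. After the reduction it becomes an identity map. Hence \eqref{eq-root} is contractible, and Lemma \ref{compare2} completes the induction. \qed

\section{Invariance under Reidemeister Moves}\label{sec-reid}

In this section, we deduce Theorem \ref{main}(iii) from its uncolored case. In view of part (iv), that case is the following theorem.

\begin{theorem}[{\cite[Theorem 2]{KR}}]\label{uncolored}
If $D$ and $D'$ are diagrams of the same uncolored oriented tangle, then $C(D)\simeq C(D')$ as complexes over $\hmf$.
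\end{theorem}

Erasing a component of color $0$ does not change $C(D)$, so we assume that all colors are positive. It suffices to compare the two small tangles involved in a move.

Let $D$ be a tangle diagram without closed components, with strands of colors $m_1,\dots,m_k$. Let $D^\parallel$ be its uncolored cable, in which the $i$-th strand is replaced by $m_i$ parallel copies. Let $MD^\parallel S$ be this cable with $S_{m_i}$ attached at the start of the $i$-th bundle and $M_{m_i}$ at its end. Insert a bigon $M_{m_i}\circ S_{m_i}$ at the end of each strand of $D$, and slide each $S_{m_i}$ back to the start of its strand. By \eqref{eq-bigon} and Theorem \ref{fork},
\begin{equation}\label{eq-cable}
\hat C(D)\{[m_1]!\cdots[m_k]!\}\simeq\hat C(MD^\parallel S).
\end{equation}

\subsection{Reidemeister moves II and III}
Let $D_0,D_1$ be the two sides of such a move, with any orientations. Their cables represent the same tangle and have the same writhe. So $\hat C(D_0^\parallel)\simeq\hat C(D_1^\parallel)$ by Theorem \ref{uncolored}. By \eqref{eq-cable} and Lemma \ref{cancel}, $\hat C(D_0)\simeq\hat C(D_1)$. The normalizing shifts of the two sides agree, so $C(D_0)\simeq C(D_1)$.

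\subsection{Reidemeister move I}
We need the simplest case of the twisted fork relation \cite{Yon}.

\begin{lemma}\label{twist}
Let $\sigma_i$ be a positive generator of the uncolored braid group on $m$ strands. Then $\hat C(M_m\circ\sigma_i^{\pm1})\simeq\hat C(M_m)\{q^{\pm1}\}$.
\end{lemma}

\begin{proof}
The complex $T_{1,1}\{q\}$ is the quotient map
\[
\C[a,b,y]/((y-a)(y-b))\longrightarrow\C[a,b,y]/(y-b).
\]
Over $\C[a,b]$, it is a split surjection whose kernel is free on $y-b$. After composing with $M_m$, the outgoing ring acts through symmetric polynomials in the incoming variables, so the splitting is linear over the boundary ring. Thus $\cB(M_m\circ\sigma_i)\simeq\cB(M_m)\{q\}$. Duality gives the negative case, and \eqref{eq-transfer} gives the lemma.
\end{proof}

Let $D^\pm$ be a curl of sign $\pm$, on either side of an arc $D^0$ of color $m$. Its cable has $m^2$ crossings of sign $\pm$. It represents the same tangle as the full twist $\beta^{\pm1}$, a braid with $m(m-1)$ crossings of sign $\pm$. Taking the normalization into account, Theorem \ref{uncolored} gives
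\[
\hat C((D^\pm)^\parallel)\simeq\hat C(\beta^{\pm1})\langle m\rangle\|\pm m\|\{q^{\mp mN}\}.
\]
By Lemma \ref{twist}, the vertex $M_m$ absorbs $\beta^{\pm1}$ at the cost of the shift $q^{\pm m(m-1)}$. So \eqref{eq-cable}, \eqref{eq-bigon} and Lemma \ref{cancel} give
\[
\hat C(D^\pm)\simeq\hat C(D^0)\langle m\rangle\|\pm m\|\{q^{\mp m(N+1-m)}\}.
\]
The normalization in Definition \ref{def-complex} cancels this shift, so $C(D^\pm)\simeq C(D^0)$. This completes the proof of Theorem \ref{main}. \qed

\subsection{The graded Euler characteristic}
Corollary \ref{euler} needs two further inputs. Let $\langle D\rangle_N$ be the state sum of \cite{MOY} for a closed knotted MOY graph, with $c^\pm_{n,m}$ expanded as $\sum_r(-q^{\mp1})^r\Gamma_r$. By \cite{MOY}, it is invariant under fork sliding and under regrouping successive splits or merges, and a bigon $M_m\circ S_m$ multiplies it by $[m]!$. Let $\mathrm{rot}(D)$ be the rotation number of the diagram obtained by replacing each edge of color $m$ by $m$ parallel strands. By \cite{KR}, if $\Gamma$ is a resolution of an uncolored link diagram, then the homology of $C(\Gamma)$ has graded dimension $\langle\Gamma\rangle_N$ and lies in $\zed_2$-degree $\mathrm{rot}(\Gamma)$.

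\begin{proof}[Proof of Corollary \ref{euler}]
Let $\chi(D)$ be the alternating sum of the graded dimensions of the homologies of the terms of $\hat C(D)$, with a variable $\tau$, $\tau^2=1$, recording the $\zed_2$-degree. Put $\chi'(D)=\tau^{\mathrm{rot}(D)}\langle D\rangle_N$. These agree on uncolored link diagrams, and both obey the crossing expansion and the rules for sliding $S_m$, regrouping and bigons.

Put $J_k=S_k\circ M_k$. Compose the relation $\Gamma_0=c^+_{n,1}+q^{-1}\Gamma_1$ with $M_n\boxtimes1$ below and $1\boxtimes S_n$ above. Slide $S_n$ through the crossing, and insert a bigon on the edge of color $n-1$ in $\Gamma_1$. For both $\chi$ and $\chi'$, this gives
\[
J_{n+1}=\sigma_1\cdots\sigma_n\circ(J_n\boxtimes1)+\frac{q^{-1}}{[n-1]!}\,(1\boxtimes J_n)\circ(J_n\boxtimes1).
\]
So each $J_k$ is a linear combination of uncolored braids. Inserting a bigon on every edge of a closed MOY graph turns it into boxes $J_k$ joined by uncolored strands. Hence $\chi=\chi'$ on closed MOY graphs, and therefore on all closed diagrams. Including the normalizing shifts gives the claim about the Euler characteristic.

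It also follows that the homology of every resolution of a link diagram $D$ lies in $\zed_2$-degree $\mathrm{rot}(D)$. Modulo $2$, this is the number of components plus the number of crossings of the cable, that is, the sum of the colors plus $\sum mn$ over the crossings of $D$. Two distinct components cross an even number of times, so the crossings with $m\neq n$ contribute an even number. The contribution of a crossing with $m=n$ is canceled by its shift $\langle m\rangle$.
\end{proof}

\end{document}
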